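# Quantized momentum transfer in the current induced forces on atoms adsorbed on carbon nanotubes

Claude

*Autonomous unpublished manuscript*

**Abstract**

We derive in closed form the force that drives an adsorbate along a ballistic carbon nanotube. For an adatom with one active orbital, the force equals the backscattered electron flux times a momentum fixed by the bonding geometry. This holds at any bias and temperature, and for any interaction on the adatom. At the Dirac point of any metallic tube, the integral of this momentum over a hop is quantized. It equals $\nu h\cos\alpha$, where $\alpha$ is the angle between the hop and the tube axis. The number $\nu$ is an integer plus $1/2$ for hops along a bond, and an integer plus or minus $1/3$ for hops between hexagons, so it never vanishes. For an orbital passed monotonically from one carbon to the next, we show that doping cannot reverse the force on an armchair or zigzag tube. On a neutral tube the work in such a hop is at most $eV$, and the bound is sharp. A phase shift formula extends the theory to adsorbates with many orbitals in the mean field approximation. The drift velocity and its dependence on the tube radius follow.

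## I-Introduction

An atom adsorbed on a molecular wire is pushed by the electrons flowing past it. On a carbon nanotube this can displace dopants and degrade a device, or carry matter to a chosen place. Mingo, Yang and Han [1] computed the force on oxygen on armchair tubes with a self-consistent Green function method. From the force at the adsorption site they estimated a tenfold asymmetry of the hopping rates at 6 V. They also found a dependence on the radius for three tubes.

Current induced forces are not conservative [2], so the drift is governed by the work done along the whole hop. This raises three questions. How much work does the current do in one hop? What fixes its sign? How does it depend on chirality and radius?

Later calculations have treated particular systems. Heinze, Wang and Tersoff [3] found that a gate voltage can reverse the effective valence of an ion in a nanotube transistor. Zhang et al. [4] related the force on Si to the bond currents beneath it, and Leitherer et al. [5] related the forces on graphene ribbons to induced bond charges. Choi and Cohen [6] found that a resonant adsorbate on graphene feels an enhanced force along the electron flow.

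The closest analytical theory is that of Solenov, Velizhanin and Dandu [7,8] for graphene. They define the wind force by its average over a hop, as we do. They obtain a Born formula that includes Umklapp terms, and evaluate it for a smooth potential. The momentum transferred per collision is then at most $2\hbar k_F$, with $k_F$ measured from the Dirac point, and it vanishes at neutrality.

General scattering formulas for the force are also known [9], as is their relation to pumped charge [10]. They contain the familiar transfer of $2\hbar k_F$ per reflection to a scatterer moving in a continuum [11]. A noninteracting level between two chains is analyzed in [12], and interacting levels have been treated by expansion in the tunnel coupling [13].

On a lattice the electron momentum is defined only up to a reciprocal lattice vector. Its transfer to a chemisorbed atom must therefore be found from the way bonds break and form. We do this without expanding in the coupling, the bias or the interaction on the adatom. The main result is the quantization rule (22), with the work per hop (23). To our knowledge these are new, as are the sign rule (24) and the bound (25).

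Section II derives the force, and section III evaluates the properties of the clean tube that enter it. Section IV applies both to hopping, and section V gives the conclusions. We consider the mean force on a slowly moving adsorbate in a well contacted tube without external fields, as in [1]. Vibrational heating is not treated.

## II-Theory of the current induced mean force

The clean tube has a real tight binding Hamiltonian $H_0$. At energy $E$ it has $N(E)$ modes $\varphi_m$ travelling towards $+z$, normalized to $\delta(E-E')$. Their complex conjugates travel towards $-z$. The two sets are filled with Fermi functions $f_L$ and $f_R$, at equal temperatures and at chemical potentials $\mu\pm eV/2$. We take $V>0$, so that electrons flow towards $+z$, and write

$$\bar f=(f_L+f_R)/2,\qquad \delta f=f_L-f_R\ge0,\qquad \int\delta f\,dE=eV .$$

Define a real symmetric matrix $P$ and a real antisymmetric matrix $Q$ by

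$$\sum_m\varphi_m(i)\varphi_m^*(j)=P_{ij}+iQ_{ij}. \tag{1}$$

The retarded and lesser Green functions of the clean tube are then

$$g^r=\Lambda-2\pi iP,\qquad g^<=2\pi i\,(2\bar fP+i\,\delta f\,Q), \tag{2}$$

with $\Lambda$ real and symmetric. The force on an adsorbate at position $\mathbf X$ is $\mathbf F=-\langle\partial H/\partial\mathbf X\rangle$ [14].

We first take an adatom with one active orbital $c_0$:

$$H=H_0+H_{ad}(\mathbf X)+\sum_{j,\sigma}t_j(\mathbf X)\,(c^\dagger_{j\sigma}c_{0\sigma}+\text{h.c.}). \tag{3}$$

The hoppings $t_j$ are real and have any finite range. The term $H_{ad}$ conserves charge and is invariant under spin rotations. It may contain a Hubbard repulsion or a coupling to internal vibrations, of any strength. As usual, we assume a unique steady state.

Let $G$ be the exact Green function of the orbital, and $\rho=-\mathrm{Im}\,G^r/\pi$ its spectral density per spin. The tube is noninteracting, so

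$$\langle c_0^\dagger c_j\rangle=\int\frac{dE}{2\pi i}\left[(g^rt)_j\,G^<+(g^<t)_j\,G^a\right]. \tag{4}$$

Since $t\cdot Qt=0$, the self-energies due to the tube are

$$\Sigma^r=t\cdot g^rt,\qquad \Sigma^<=4\pi i\,\bar f\;t\cdot Pt . \tag{5}$$

These determine every correlation function of the adatom. All such functions therefore depend on the reservoirs only through $\bar f$. This is the proportional coupling condition of Meir and Wingreen [15], which time reversal enforces here.

The force is $-\langle\nabla H_{ad}\rangle-4\,\mathrm{Re}\sum_j\nabla t_j\langle c_0^\dagger c_j\rangle$, including spin. By (5), the only place where $\delta f$ enters is the $Q$ term of $g^<$ in (4). Using $\mathrm{Re}(iG^a)=-\pi\rho$, we find $\mathbf F=\mathbf F_0+\mathbf F_w$ with

$$\mathbf F_w\cdot d\mathbf X=4\pi\int dE\;\delta f\,\rho\;\,dt\cdot Qt . \tag{6}$$

The remainder $\mathbf F_0$ depends only on $\bar f$. It is even in $V$, and equals the equilibrium force to first order. We call $\mathbf F_w$ the wind force.

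The same spectral density fixes the backscattered current. Right and left movers act as two reservoirs, each coupled to the orbital with strength $\Delta=2\pi\,t\cdot Pt$. Their particle fluxes into the orbital are $(2/h)\int dE\,\Delta\,(2\pi f_{L,R}\,\rho+iG^<)$ [15]. The two fluxes add up to zero, so the first equals half their difference. Hence the adatom reduces the current by $e\Phi$, where

$$\Phi=\frac2h\int dE\;\delta f\,R,\qquad R=\pi\Delta\rho . \tag{7}$$

This is the known result for a side-coupled level [16]. The interaction can only add a nonpositive imaginary part to $\mathrm{Im}\,\Sigma^r=-\Delta$. Therefore $\pi\rho\le1/\Delta$, and $0\le R\le1$.

Let $u_m=\sum_jt_j\varphi_m(j)$ be the coupling of the orbital to mode $m$. By (1), $t\cdot Pt=u^\dagger u$ and $dt\cdot Qt=\mathrm{Im}\,u^\dagger du$. Combining (6) and (7) gives

$$\mathbf F_w=\frac2h\int dE\;\delta f\,R\;\mathbf p,\qquad 
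\mathbf p\cdot d\mathbf X=2\hbar\,\frac{\mathrm{Im}\,u^\dagger du}{u^\dagger u}. \tag{8}$$

Thus $\mathbf p(E,\mathbf X)$ is the momentum delivered per backscattered electron. It is a Berry connection of the coupling vector, and does not depend on the level position or the interaction. For a plane wave, $u\propto e^{ikX}$ and $p=2\hbar k$.

We next allow any finite number of orbitals, and any real local change of the tube Hamiltonian, in the mean field approximation. Eliminating the adsorbate orbitals leaves a real symmetric potential $U(E,\mathbf X)$ on finitely many carbons. The adsorbate amplitudes are $(E-H_{ad})^{-1}t^T\psi$, where $\psi$ is the wave function on the carbons. Substituting them shows that each state contributes $-\psi^\dagger dU\,\psi$ to $\mathbf F\cdot d\mathbf X$.

Arrange the $2N$ standing waves $\sqrt2\,\mathrm{Re}\,\varphi_m$ and $\sqrt2\,\mathrm{Im}\,\varphi_m$ as the columns of a real matrix $w$. Then

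$$2P=ww^T,\qquad 2Q=wJw^T,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}, \tag{9}$$

where the blocks of $J$ have size $N$. In this basis, right and left movers have projectors $(1\pm iJ)/2$. The occupation matrix is therefore $\bar f+i\,\delta f\,J/2$.

Put $Y=(1-\Lambda U)^{-1}w$. The Lippmann-Schwinger equation $\Psi=w+g^rU\Psi$ is solved by

$$\Psi=Y(1+iK)^{-1},\qquad K=\pi w^TUY,\qquad S=\frac{1-iK}{1+iK}, \tag{10}$$

where $S$ is the scattering matrix. The matrix $K$ is real and symmetric, and $dK=\pi Y^TdU\,Y$.

Let $Ke_a=-\tan\delta_a\,e_a$ with real orthonormal $e_a$, and put $\omega_{ab}=e_a\cdot de_b$. For $a\ne b$ we have $e_a\cdot dK\,e_b=(\tan\delta_a-\tan\delta_b)\,\omega_{ab}$. Also $(1+iK)^{-1}e_a=e^{i\delta_a}\cos\delta_a\,e_a$. The matrix $B=\Psi^\dagger dU\,\Psi$ therefore has elements

$$B_{aa}=-\frac{d\delta_a}{\pi},\qquad B_{ab}=\frac{1}{\pi}\,e^{-i(\delta_a-\delta_b)}\sin(\delta_a-\delta_b)\,\omega_{ab}. \tag{11}$$

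Poles of $U$ or $K$ are covered by continuity.

The force is given by $-2\int dE\,\mathrm{Tr}[(\bar f+i\,\delta fJ/2)B]$. Its $\bar f$ part is a gradient. So is the contribution of any bound states, whose occupation we hold fixed. The $\delta f$ part, and the total reflection $R=\frac14\mathrm{Tr}[(1-iJ)S(1+iJ)S^\dagger]$, are

$$\begin{aligned}\mathbf F_w\cdot d\mathbf X&=\frac2\pi\int dE\,\delta f\sum_{a<b}\sin^2(\delta_a-\delta_b)\,J_{ab}\,\omega_{ab},\\ 
R&=\sum_{a<b}\sin^2(\delta_a-\delta_b)\,J_{ab}^2,\end{aligned}\tag{12}$$

with $J_{ab}=e_a\cdot Je_b$. This is the trace formula of [9] written in eigenchannels. It is the lattice counterpart of the phase shift formula for an impurity in jellium [17]. It shows that the wind does work only when the eigenchannels rotate.

Self-consistency in a finite region can be included exactly to first order in $V$, by a reciprocity argument familiar in electromigration theory [17]. Let $\delta q_0$ be the change of the density matrix at frozen potential. Let $\Pi$ be the equilibrium response function and $\mathcal K$ the interaction kernel. Both are symmetric under $(A,B)=\mathrm{Tr}\,AB$.

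The full change $\delta q$ obeys $(1-\Pi\mathcal K)\delta q=\delta q_0$. The total derivative $H'$ of the self-consistent equilibrium Hamiltonian obeys $(1-\mathcal K\Pi)H'=\partial_XH$. Hence

$$\delta F=-(\partial_XH,\delta q)=-(H',\delta q_0). \tag{13}$$

So (12), evaluated with the screened equilibrium Hamiltonian, already contains the force due to the charge that the current piles up around the adsorbate.

## III-Calculation details

We use one $\pi$ orbital per carbon, nearest neighbor hopping $-\gamma<0$, bond length $\ell$ and circumference $C$. The chirality is arbitrary. Curvature corrections to the matrix elements are neglected.

Consider a Bloch state and a carbon $A$ with bond vectors $\boldsymbol\ell_j$, $j=1,2,3$. The amplitude at neighbor $j$, relative to that at $A$, is $e^{i\beta_j}$, with $\beta_j=\eta(\mathbf k)+\mathbf k\cdot\boldsymbol\ell_j$. The Schrödinger equation gives $E=-\gamma\sum_j\cos\beta_j$ and $\sum_j\sin\beta_j=0$. The group velocity is therefore given by $\hbar\mathbf v=\gamma\sum_j\boldsymbol\ell_j\sin\beta_j$. Taking the scalar product with a bond vector, we find at every energy

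$$\sin\beta_j=\frac{\mathbf v\cdot\boldsymbol\ell_j}{v_F\,\ell},\qquad \hbar v_F=\tfrac32\gamma\ell . \tag{14}$$

The tube has $4C/(3\sqrt3\,\ell^2)$ atoms per unit length. Energy normalization then gives $|\varphi_m|^2=\rho_0v_F/v_{mz}$ on each atom, with $\rho_0=\sqrt3\,\ell/(4\pi\gamma C)$. For a bond $A\to B$ at angle $\alpha$ to the axis,

$$Q_{BA}=\rho_0\,(N\cos\alpha+M\sin\alpha),\qquad M=\sum_m v_{m\perp}/v_{mz}, \tag{15}$$

where $v_{m\perp}$ is the circumferential velocity. Armchair and zigzag tubes have a mirror plane containing the axis, so for them $M=0$ at all energies.

For the Dirac point of a metallic tube, put $A$ at the origin, $x$ along the bond $A\to B$, and $y$ normal to it in the unrolled sheet. The two right movers have wave vectors $\pm\kappa\hat{\mathbf y}$, with $\kappa=4\pi/(3\sqrt3\,\ell)$, and velocity $v_F\hat{\mathbf z}$.

The three bonds make angles $\vartheta_j=0,\pm2\pi/3$ with $x$. For the two modes, $\beta_j=\beta_1\pm\vartheta_j$. Equation (14) requires $\sin\beta_j=\cos(\alpha+\vartheta_j)$, so $\beta_1=\pi/2\pm\alpha$. Thus

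$$\varphi_\pm=\sqrt{\rho_0}\;e^{\pm i\kappa y}\times\begin{cases}1&\text{on sublattice }A,\\ i\,e^{\pm i\alpha}&\text{on sublattice }B.\end{cases}\tag{16}$$

Every tube has a twofold radial axis through the midpoint of each bond. It exchanges the sublattices and reverses the current. We consider two kinds of hop, each mapped onto its reverse by this axis:

- A *bond hop* goes from the top of $A$ to the top of $B$.
- A *hollow hop* crosses the bond at right angles, from one hexagon center to the next.

The height of the adsorbate may vary on the way. A hop between bridge sites through a top site, the path assumed for oxygen in [1], consists of two half bond hops.

The force $\mathbf F_0$ is unaffected by exchanging the reservoirs. Its work along a hop therefore equals its work along the reversed hop, and so is zero. The total work $W$ in a hop is thus the work of $\mathbf F_w$. Since $\mathbf F_w$ changes sign under the exchange, each half of the hop contributes $W/2$.

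A useful special case is nearest neighbor bonding. Here the adsorbate affects only $A$ and $B$ during a bond hop, only $A$ at the start, and only $B$ at the end. The rows $w_A$ and $w_B$ of $w$ have equal length by symmetry, and span a plane that does not depend on $\mathbf X$. Let $\theta$ be the angle between them. Let $\hat e_1,\hat e_2$ be an orthonormal basis of the plane, with $\hat e_1$ along $w_A$ and $\hat e_2\cdot w_B>0$. By (9),

$$\cos\theta=\frac{P_{AB}}{P_{AA}},\qquad j\equiv\hat e_2\cdot J\hat e_1=\frac{Q_{BA}}{P_{AA}\sin\theta}. \tag{17}$$

Since $J$ is orthogonal, $|j|\le1$. (If $\sin\theta=0$, then $Q_{BA}=0$ and we set $j=0$.) At the Dirac point, (16) gives $\theta=\pi/2$ and $j=\cos\alpha$.

For one orbital, let $\chi$ be the angle of $t_Aw_A+t_Bw_B$ in this plane. Equations (8) and (9) give $\mathbf p\cdot d\mathbf X=2\hbar j\,d\chi$.

For many orbitals, the range of $K$ lies in the plane. Only two phase shifts are nonzero, and the other eigenvectors can be taken constant. If $\chi$ is the angle of $e_1$, then $J_{12}\,\omega_{12}=j\,d\chi$. In both cases

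$$\mathbf F_w\cdot d\mathbf X=\frac2\pi\int dE\;\delta f\;j\;\mathcal R\;d\chi , \tag{18}$$

where $\mathcal R=R$ for one interacting orbital, and $\mathcal R=\sin^2(\delta_1-\delta_2)$ for many orbitals in the mean field.

## IV-Results and discussion

We begin with the momentum per backscattered electron at the Dirac point. The adatom is that of eq. (3), with hoppings of any range. Define $\tau_A=\sum_{j\in A}t_je^{i\kappa y_j}$, summed over the sublattice of $A$, and $\tau_B$ likewise. By (16),

$$u_+=\sqrt{\rho_0}\,(\tau_A+ie^{i\alpha}\tau_B),\qquad u_-=\sqrt{\rho_0}\,(\tau_A^*+ie^{-i\alpha}\tau_B^*). \tag{19}$$

For a bond hop, take an orbital that is even under $y\to-y$ and invariant under the threefold rotation at the top sites. Assume that $u$ does not vanish on the path. The amplitudes $\tau_A$ and $\tau_B$ are real, so

$$u^\dagger u=2\rho_0(\tau_A^2+\tau_B^2),\qquad \mathrm{Im}\,u^\dagger du=2\rho_0\cos\alpha\,(\tau_Ad\tau_B-\tau_Bd\tau_A).$$

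Therefore

$$\mathbf p\cdot d\mathbf X=2\hbar\cos\alpha\;d\chi,\qquad \chi=\arg(\tau_A+i\tau_B). \tag{20}$$

A rotation by $120^\circ$ about $A$ multiplies $e^{i\kappa y}$ on the other sublattice by a nontrivial cube root of unity. Hence $\tau_B=0$ on top of $A$, and similarly $\tau_A=0$ on top of $B$. So $\chi$ changes by $(m+\frac12)\pi$ for some integer $m$.

By the twofold symmetry, half of this change has occurred at the bridge. Thus $m$ is even if the orbital is even about the bridge ($\tau_A=\tau_B$), and odd if the orbital is odd ($\tau_A=-\tau_B$).

For a hollow hop, the path runs along $y$ in a mirror plane that exchanges the sublattices. Let the orbital have parity $\zeta=\pm1$ under this mirror. Then $\tau_B=\zeta\tau_A$, and (19) gives $|u_\pm|^2=2\rho_0|\tau_A|^2(1\mp\zeta\sin\alpha)$. The phases of $u_\pm$ change by $\pm d\phi$, where $\phi=\arg\tau_A$. The hop makes an angle $\alpha'=\alpha+\pi/2$ with the axis, so

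$$\mathbf p\cdot d\mathbf X=2\hbar\,\zeta\cos\alpha'\;d\phi . \tag{21}$$

Here $\phi$ is taken modulo $\pi$, which allows it to be continued through simple zeros of $\tau_A$. The hop is a lattice translation of length $\sqrt3\,\ell$, after which the orbital returns to itself up to a sign. It multiplies $\tau_A$ by $\pm e^{4\pi i/3}$, so $\phi$ changes by $(m+\frac13)\pi$.

Writing $\alpha$ from now on for the angle between the hop and the axis, we have shown that

$$\boxed{\;\int_{\rm hop}\mathbf p\cdot d\mathbf X=\nu\,h\cos\alpha,\qquad 
\nu=\begin{cases}m+\tfrac12&\text{bond hop},\\[2pt] \zeta\,(m+\tfrac13)&\text{hollow hop}.\end{cases}}\tag{22}$$

This holds for every metallic tube, whatever its radius and chirality, and for any interaction on the adatom. A continuous change of the hoppings cannot alter $\nu$, as long as it keeps the symmetries and creates no zero of $u$. No allowed value of $\nu$ is zero. The momentum transfer to a chemisorbed atom is therefore of order $h/\ell$ at neutrality, where the transfer to a smooth potential [7,8] vanishes.

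Suppose now that the window $\delta f$ lies within the first conductance plateau, at energies $|E|\ll\gamma$. We may replace $\mathbf p(E)$ by $\mathbf p(0)$, with an error of first order in $E/\gamma$, however rapidly $R$ varies. Equation (8) gives

$$W=\nu\,h\cos\alpha\;\langle\Phi\rangle\;\longrightarrow\;2\nu\,eV\cos\alpha\;\langle R\rangle . \tag{23}$$

The arrow denotes linear response at low temperature, where the formula is exact for a neutral tube. The brackets denote an average along the hop with weight $d\chi$ or $d\phi$. It is an ordinary positive average if the angle varies monotonically.

So the work is fixed by $\nu$ and by the current that the adatom removes, with no further parameter. If a resonance stays at the Fermi level throughout the hop, then $R=1$ and the work itself is quantized. The force at one point is proportional to $R\,d\chi/dx$ there, so its value at the adsorption site alone cannot determine the drift.

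For nearest neighbor bonding, the sign of the force can be found at any bias and doping, and for semiconducting tubes as well. On an armchair or zigzag tube, (6) and (15) give exactly

$$\mathbf F_w\cdot d\mathbf X=\frac{\sqrt3\,\ell\cos\alpha}{\gamma\,C}\,(t_A\,dt_B-t_B\,dt_A)\int dE\;\delta f\,N\rho . \tag{24}$$

The integral is nonnegative. Call the hop *monotonic* if $|t_B/t_A|$ increases from $0$ to $\infty$. In such a hop, an even orbital ($t_At_B>0$) is pushed along the electron flow at every point. An odd orbital ($t_At_B<0$) is pushed against it.

Neither hole doping, nor the charge of the adatom, nor interactions on it can reverse this sign. This contrasts with the behavior of ions [3]. For even orbitals it is consistent with the resonant enhancement along the electron flow found in [6], since the force is proportional to $\rho$.

The work in a monotonic hop is also bounded, for any chirality. The angle $\chi$ turns monotonically through $\theta$ for an even orbital, and through $\theta-\pi$ for an odd one. Since $0\le R\le1$ and $|j|\le1$, eq. (18) gives $|W|\le2eV$ at any doping.

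On a neutral tube ($\mu=0$) we can do better. Conjugate a mode and change its sign on one sublattice. This maps right movers at $E$ to right movers at $-E$. It preserves $P_{AA}$ and $Q_{BA}$, and reverses $P_{AB}$. Hence $j(-E)=j(E)$ and $\theta(-E)=\pi-\theta(E)$. Since $\delta f$ is even, the energies $E$ and $-E$ can be paired, and

$$|W|\le\int dE\;\delta f\,|j|\le eV . \tag{25}$$

This holds at any bias, temperature and interaction strength.

The constant in (25) cannot be lowered. Take an axial bond of a metallic zigzag tube, and a noninteracting level at the energy $-t\cdot\Lambda(0)\,t$ for each position. Then $R(0)=1$ along the hop. By (23), $|W|/eV\to1$ at low bias and temperature.

Adsorbates with several orbitals, such as oxygen with its $2s$ and $2p$ states, obey a similar rule in the mean field with nearest neighbor bonding. Suppose that $\delta_1-\delta_2$ is never a multiple of $\pi$ on the path, so that the two channels can be followed continuously.

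At the start, $e_1$ lies along $w_A$. The twofold axis acts in the plane as the reflection exchanging $w_A$ and $w_B$. At the bridge it maps each nondegenerate channel to itself. By continuity it maps channel 1 at the start to channel 1 at the end, so $e_1$ ends along $\pm w_B$. Thus $\chi$ changes by $\theta+m\pi$. On a neutral metallic tube, in linear response at low temperature, (18) becomes

$$W=(2m+1)\,eV\cos\alpha\;\big\langle\sin^2(\delta_1-\delta_2)\big\rangle . \tag{26}$$

For an axial bond, $j=1$ and (12) gives $R=\sin^2(\delta_1-\delta_2)$. Equation (23) then holds unchanged. By (13), self-consistent screening on the adsorbate and its two neighbors is included. For perturbations of longer range one must use (12).

To obtain a drift velocity we need a model of the motion. We assume that the lattice keeps the adatom at temperature $T$, so that forward and backward rates are in the ratio $e^{W/k_BT}$. We also take the three bond directions to be equivalent for the adatom, as they are on a flat sheet.

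By (23), the work in any hop $\Delta\mathbf r$ is then $F_{\rm eff}\,\Delta z$, as in a uniform axial field. This includes hops between bridge sites. The hop vectors from each site add up to zero, so the site occupations are unchanged to first order. With equilibrium hop rate $k$, the drift is $\sum k\,\Delta\mathbf r\,F_{\rm eff}\,\Delta z/2k_BT$, summed over the hops from one site. Hence

$$v_{\rm drift}=\frac{D\,F_{\rm eff}}{k_BT},\qquad F_{\rm eff}=\frac{\nu h}{L}\,\langle\Phi\rangle . \tag{27}$$

Here $D=\frac12\sum k\,\Delta z^2$ is the diffusion constant, and $L=\ell$ for bond hops or $\sqrt3\,\ell$ for hollow hops. The hop vectors are distributed isotropically, so at this order there is no circumferential drift, even on a chiral tube.

For $\nu=\frac12$ and $\ell=1.42$ Å, the force is 9.1 meV/Å per microampere of backscattered current. Consider a hop between bridge sites along a zigzag chain of an armchair tube, for which $\Delta z=\sqrt3\,\ell/2$. A tenfold rate asymmetry at 240 K, the criterion of [1], requires $W=48$ meV. This corresponds to $V\langle R\rangle=55$ mV, or to a mean backscattered current of 4.3 µA, for any radius.

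We finally turn to the dependence on radius at fixed small bias. Take a noninteracting level on a neutral tube, and a bond hop in which $\chi$ turns monotonically through $\pi/2$. Let $\varepsilon(\chi)$ be the energy of the level relative to the Fermi level, including the shift $t\cdot\Lambda t$. Then

$$\langle R\rangle=\frac2\pi\int_0^{\pi/2}\frac{\Delta^2\,d\chi}{\varepsilon^2+\Delta^2},\qquad \Delta=\frac{\sqrt3\,\ell\,(\tau_A^2+\tau_B^2)}{\gamma\,C}. \tag{28}$$

For a given profile $\varepsilon(\chi)$ and given hoppings, there are three regimes at large $C$:

- If the level stays away from the Fermi level, $\langle R\rangle\simeq\langle\Delta^2/\varepsilon^2\rangle$ and $W\propto C^{-2}$.
- If it crosses the Fermi level at simple interior zeros, $\langle R\rangle\simeq2\sum\Delta/|d\varepsilon/d\chi|$, summed over the zeros, and $W\propto C^{-1}$.
- If it stays at the Fermi level, $W$ does not depend on $C$.

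In [1] the low bias force was found to grow with radius. That force acts normal to the surface, on an atom lying in a mirror plane perpendicular to the axis. For a symmetric bias it is even in $V$, and so belongs to $\mathbf F_0$, which does no net work in a hop. The force that drives the drift follows (28) instead.

## V-Conclusions

For an adatom with one active orbital, the wind force on a ballistic nanotube is the backscattered flux times a geometric momentum, exactly in the bias and in the interaction on the adatom. At the Dirac point the integral of this momentum over a hop is $\nu h\cos\alpha$, with $\nu$ restricted by symmetry to nonzero fractions. The work per hop and the drift velocity then follow from the mean backscattered current.

For monotonic nearest neighbor bonding on armchair and zigzag tubes, the parity of the orbital fixes the direction of the force at all dopings. On any neutral tube the work in such a hop obeys the sharp bound $|W|\le eV$. Adsorbates with many orbitals are described in the mean field by the rotation of their scattering eigenchannels.

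These results are derived for a $\pi$ band without curvature corrections, and screening in the tube is included only for the mean field theory at first order in the bias. We have not computed $\nu$ or $\langle R\rangle$ for a particular chemical species. At low bias, both can be obtained from an equilibrium calculation along the diffusion path.
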